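# Canonical Views: A Short Proof of Adequacy for Violet

Claude

*Autonomous unpublished manuscript*

## Abstract

Violet, the separation logic of Ascari, D'Osualdo, Garg and Oliveira da Costa, specifies security by conditional independence. Its adequacy theorem says that one family of triples holds exactly when a program satisfies termination-insensitive noninterference with declassification. The original proof builds a possibility space for the postcondition and then checks it against an arbitrary frame.

We give a shorter proof of the full theorem. It rests on two observations. Every non-empty set of states has a greatest view, so the space need not be built. A precondition that owns the log with full permissions forces the frame to have a single event, so the frame can be ignored. The triple then becomes a statement about sets of states, and adequacy follows from one case distinction. The proof starts from the definitions and uses no lemma or proof rule of Violet.

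## 1 Introduction

Noninterference [6] asks that the public outputs of a program be unaffected by its secret inputs. For nondeterministic programs, Sutherland [12] phrased this as independence: every possible public observation should be consistent with every possible secret. When some information is released on purpose, independence is required only among runs that release the same information.

Ascari et al. [1] turn this idea into a program logic, Violet, in which separating conjunction stands for independence and a modality $\bigoplus$ stands for conditioning. Their adequacy theorem [1, Thm. 5.2] ties the logic to security. It characterizes a standard condition on runs by triples with postcondition

$$\textstyle\bigoplus_{\mathsf{decl}}\bigl(\mathsf{own}(\mathsf{low}) * \mathsf{own}(\mathsf{highIn})\bigr).$$

**Problem and Main Ideas.** The two sides of the theorem speak about different objects. Noninterference concerns states. A triple concerns *resources*, which are families of sets of states equipped with permissions. For every initial resource and every frame, it demands a final resource that is compatible with the frame.

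The proof in [1, App. D.1] works with these objects throughout. One implication follows an event through a partition, a product and a chain of refinements. The other assembles a final resource from products of partitions, verifies the postcondition in seven steps, and compares the result with the frame event by event. Together they cite nine auxiliary results about the model.

We remove resources from the problem before considering security. One fixed resource, the discrete one, always serves as the final resource, whatever the postcondition. On that resource $*$ is Cartesian product and $\bigoplus$ is case analysis. Each of these steps is an equivalence, so it serves both implications.

**Summary of Contributions.** We provide: 1) a reduction of Violet triples to triples over sets of states, for every postcondition and every precondition that owns the log with full permissions; 2) a self-contained proof of the adequacy theorem, with no restriction on values, nondeterminism or termination; 3) the characterization of 'when' declassification, by the same argument.

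## 2 Key Ideas

### 2.1 The Greatest View

A resource describes a set $T$ of states at some level of detail, and is then called a *view* of $T$. The most detailed view, $\overline T$, distinguishes all states of $T$ and holds all permissions. Assertions remain true when detail or permissions are added. So if any view of $T$ satisfies an assertion, $\overline T$ does.

On $\overline T$, assertions talk about ranges of functions. Consider the program

```
h := highIn;  k := rnd({0,1});  log!(low, (h+k) mod 2)
```

and run it from two states that differ only in having secrets $0$ and $1$. The pairs (output bit, secret) in the final states fill the square $\{0,1\}\times\{0,1\}$, so $\mathsf{own}(\mathsf{low}) * \mathsf{own}(\mathsf{highIn})$ holds. With `k := 0` they fill only the diagonal, and the assertion fails.

### 2.2 Frames with One Event

The obstacle to using $\overline T$ as the final resource is the frame. A resource that distinguishes all states is independent only of frames that distinguish none.

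For adequacy, no other frames occur. The precondition takes all permissions, so a frame can observe only the log. The precondition also owns the log, so the frame must be independent of the log. Hence the frame observes nothing: it consists of a single event.

## 3 The Possibilistic Model

The definitions in this section are those of [1, §§3–4].

**Programs.** A state $s\in\mathsf{State}$ consists of a store $\mathsf{Var}\to\mathsf{Val}$ and a sequence of values $\mathsf{log}(s)$. We write $[\![c]\!](s)$ for the set of final states of the terminating runs of $c$ from $s$, and $[\![c]\!](S)$ for the union over $s\in S$. The only property of the language that we need is that programs can only append to the log:

$$t\in[\![c]\!](s)\ \Longrightarrow\ \mathsf{log}(s)\text{ is a prefix of }\mathsf{log}(t). \tag{App}$$

An *expression* $E$ is any function on states. Its *fibres* on a set $T$ are the sets $\{t\in T\mid E(t)=v\}$ for $v\in E(T)$.

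**Definition 3.1 (Possibility Spaces).** A *space* is a non-empty family of non-empty, pairwise disjoint sets of states, called its *events*. The *product* of $\mathcal A$ and $\mathcal B$ is $\{A\cap B\mid A\in\mathcal A,\ B\in\mathcal B\}$, and is defined when all these intersections are non-empty.

A set $U$ is *expressible* in $\mathcal B$ if $U\cap\bigcup\mathcal B$ is a union of zero or more events of $\mathcal B$. We write $\mathcal A\sqsubseteq\mathcal B$ if

- (i) $\bigcup\mathcal B\subseteq\bigcup\mathcal A$,
- (ii) every event of $\mathcal A$ is expressible in $\mathcal B$, and
- (iii) every event of $\mathcal A$ meets $\bigcup\mathcal B$.

**Definition 3.2 (Resources).** Let $p\colon\mathsf{Var}\uplus\{\mathsf{log}\}\to[0,1]$ be a *permission map*. Write $s\preccurlyeq_p s'$ if $s$ and $s'$ agree wherever $p$ is positive, and $\mathsf{log}(s)$ is a prefix of $\mathsf{log}(s')$. A *resource* is a pair $(\mathcal A,p)$ in which every event of the space $\mathcal A$ is upward closed under $\preccurlyeq_p$.

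Resources are ordered by $(\mathcal A,p)\preceq(\mathcal B,q)$ iff $\mathcal A\sqsubseteq\mathcal B$ and $p\le q$. The composite $a\cdot b$ multiplies the spaces and adds the permissions. It is defined when the product is defined and the sum is at most $1$. The unit is $(\{\mathsf{State}\},0)$.

Raising $p$ shrinks $\preccurlyeq_p$, so composites are resources, and so is the result of raising a resource's permissions. If $p$ is everywhere positive, $\preccurlyeq_p$ is equality and every space is allowed.

What we call resources are the *valid* resources of [1]. The invalid ones play no part, since entailment and triples are tested on valid resources, and lower bounds and factors of valid resources are valid.

**Definition 3.3 (Assertions and Triples).** For a resource $a=(\mathcal A,p)$:

- $a\models E\mapsto X$ if every $E^{-1}(v)$ is expressible in $\mathcal A$ and $E(\bigcup\mathcal A)=X$.
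- $a\models P_1*P_2$ if $b_1\cdot b_2\preceq a$ for some $b_1\models P_1$ and $b_2\models P_2$.
- $a\models\bigoplus_{v\in X}P(v)$ if there are spaces $\mathcal A_v$, for $v\in X$, such that the sets $\bigcup\mathcal A_v$ are pairwise disjoint, $\biguplus_v\mathcal A_v\sqsubseteq\mathcal A$, and $(\mathcal A_v,p)\models P(v)$ for all $v$.
- $a\models P@1$ if $a\models P$ and $p$ is everywhere $1$.

Existential quantifiers have their usual meaning. For a predicate $\varphi$ on states and an expression $E$, abbreviate

$$\lceil\varphi\rceil := \varphi\mapsto\{\mathsf{true}\},\qquad \mathsf{own}(E):=\exists X.\,E\mapsto X,\qquad \textstyle\bigoplus_E P:=\exists X.\bigoplus_{v\in X}\bigl(\lceil E=v\rceil*P\bigr).$$

A resource $(\mathcal A,p)$ is a *view* of a non-empty set $S$ if $\mathcal A\sqsubseteq\{\{s\}\mid s\in S\}$.

The triple $\{P\}\,c\,\{Q\}$ holds if the following is true for every $a\models P$, every resource $f$ (the *frame*), and every $S$ with $[\![c]\!](S)\ne\emptyset$: if $a\cdot f$ is a view of $S$, then $b\cdot f$ is a view of $[\![c]\!](S)$ for some $b\models Q$. This is the entailment $P\vdash\mathsf{wp}\,c\,\{Q\}$ of [1], written out.

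Our first lemma restates these definitions without expressibility. All four lemmas of the paper are proved in Appendix A.

**Lemma 3.4 (Unfolding).**

- (a) *$\mathcal A\sqsubseteq\mathcal B$ iff every event of $\mathcal B$ lies in an event of $\mathcal A$, and every event of $\mathcal A$ contains an event of $\mathcal B$.*
- (b) *$(\mathcal A,p)\models E\mapsto X$ iff $E$ is constant on each event of $\mathcal A$, and these constants form the set $X$.*
- (c) *The order $\preceq$ is reflexive and transitive, $a\preceq a\cdot b$ whenever the composite is defined, and assertions are upward closed. In particular, $P*Q$ entails both $P$ and $Q$.*

## 4 A Logic of Sets of States

**Definition 4.1 (Canonical View).** For a non-empty set $T$ of states, let $\overline T:=(\{\{t\}\mid t\in T\},\,1)$. We write $T\models P$ for $\overline T\models P$.

By definition, $a$ is a view of $T$ iff $a\preceq\overline T$. Lemma 3.4 therefore gives three facts.

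- **(V1)** A resource is a view of $T$ iff its events cover $T$ and each of them meets $T$.
- **(V2)** If some view of $T$ satisfies $P$, then $T\models P$.
- **(V3)** $T\models E\mapsto X$ iff $E(T)=X$.

**Connectives.** The next two lemmas evaluate $*$ and $\bigoplus$ on a non-empty set $T$.

**Lemma 4.2 (Products).** *For any bracketing of the conjunction,*

$$T\models E_1\mapsto X_1*\dots*E_n\mapsto X_n\quad\text{iff}\quad\langle E_1,\dots,E_n\rangle(T)=X_1\times\dots\times X_n .$$

Existential quantifiers commute with $*$ by definition. So the lemma also covers conjuncts $\mathsf{own}(E_i)$, for which $X_i$ may be any set.

**Lemma 4.3 (Fibres).** *$T\models\bigoplus_E P$ iff for every $v\in E(T)$, the fibre $T_v=\{t\in T\mid E(t)=v\}$ satisfies $\lceil E=v\rceil*P$.*

**Triples.** The last lemma removes frames.

**Lemma 4.4 (Frames).** *Suppose that $P$ entails $\mathsf{own}(\mathsf{log})@1$. Then $\{P\}\,c\,\{Q\}$ holds iff, for every $S$ with $[\![c]\!](S)\neq\emptyset$,*

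$$S\models P\ \Longrightarrow\ [\![c]\!](S)\models Q .$$

*Example 4.5.* Full permissions alone would not suffice. Every non-empty set satisfies $\mathsf{own}(\mathsf{log})$, yet $\{\lceil\mathsf{true}\rceil@1\}\ \mathtt{skip}\ \{\mathsf{own}(\mathsf{log})\}$ fails. Take $a=(\{\mathsf{State}\},1)$, $f=(\{F_0,F_1\},0)$ and $S=F_0\cup F_1$, where $F_i$ is the set of states whose log starts with $i$. An event with a constant log cannot meet both $F_0$ and $F_1$, so no model of the postcondition composes with $f$.

## 5 Modelling Security

### 5.1 Noninterference

Let $\vec x$ be the tuple of program variables, $\mathsf{low}$ the sequence of low-tagged log entries, and $\mathsf{decl}$ any function of the log. Put $\mathsf{highIn}(s)=v$ if the first entry of $\mathsf{log}(s)$ is $(\mathsf{high},v)$, and $\mathsf{highIn}(s)=\bot$ otherwise. Fix $H\subseteq\mathsf{Val}$ with $\bot\notin H$. By (App),

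$$\mathsf{highIn}(s)\in H\ \text{ and }\ t\in[\![c]\!](s)\ \Longrightarrow\ \mathsf{highIn}(t)=\mathsf{highIn}(s). \tag{Inv}$$

Call a non-empty set of states *admissible* if $\mathsf{low}$ and $\vec x$ are constant on it and $\mathsf{highIn}$ maps it into $H$.

**Definition 5.1** ([1, Def. 5.1])**.** A program $c$ satisfies $\mathrm{TINI}_{\mathsf{decl}}$ if the following holds. Whenever $\{s_1,s_2\}$ is admissible, $\mathsf{highIn}(s_1)\ne\mathsf{highIn}(s_2)$, $t_i\in[\![c]\!](s_i)$ for $i=1,2$, and $\mathsf{decl}(t_1)=\mathsf{decl}(t_2)$, some $t\in[\![c]\!](s_2)$ agrees with $t_1$ on $\mathsf{low}$ and $\mathsf{decl}$.

**Theorem 5.2 (Adequacy).** *A program $c$ satisfies $\mathrm{TINI}_{\mathsf{decl}}$ iff $\{\mathit{Pre}_{\tau,\vec v}\}\,c\,\{\mathit{Post}\}$ holds for all $\tau$ and $\vec v$, where*

$$\begin{aligned}
\mathit{Pre}_{\tau,\vec v}&:=\bigl(\lceil\mathsf{low}=\tau\rceil*\lceil\vec x=\vec v\rceil*\lceil\mathsf{highIn}\in H\rceil*\mathsf{own}(\mathsf{log})\bigr)@1,\\
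\mathit{Post}&:=\textstyle\bigoplus_{\mathsf{decl}}\bigl(\mathsf{own}(\mathsf{low})*\mathsf{own}(\mathsf{highIn})\bigr).
\end{aligned}$$

*Proof.* By Lemma 4.2, $S\models\mathit{Pre}_{\tau,\vec v}$ iff the three predicates hold throughout $S$. So the sets that satisfy some $\mathit{Pre}_{\tau,\vec v}$ are exactly the admissible ones.

By Lemmas 4.3 and 4.2, $T\models\mathit{Post}$ iff $\langle\mathsf{low},\mathsf{highIn}\rangle$ maps each fibre of $\mathsf{decl}$ on $T$ onto a Cartesian product. That is:

> **(CI)** For all $t_1,t_2\in T$ with $\mathsf{decl}(t_1)=\mathsf{decl}(t_2)$, some $t\in T$ agrees with $t_1$ on $\mathsf{low}$ and $\mathsf{decl}$, and with $t_2$ on $\mathsf{highIn}$.

The empty set satisfies (CI) vacuously, and $\mathit{Pre}_{\tau,\vec v}$ entails $\mathsf{own}(\mathsf{log})@1$ by Lemma 3.4(c). By Lemma 4.4, the triples therefore hold iff $[\![c]\!](S)$ satisfies (CI) for every admissible $S$. We compare this condition with Definition 5.1.

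*Case ($\Rightarrow$).* Assume $\mathrm{TINI}_{\mathsf{decl}}$. Let $S$ be admissible, and let $t_i\in[\![c]\!](s_i)$ with $s_i\in S$ and $\mathsf{decl}(t_1)=\mathsf{decl}(t_2)$. If $\mathsf{highIn}(s_1)=\mathsf{highIn}(s_2)$, take $t=t_1$. Otherwise take the $t\in[\![c]\!](s_2)$ given by Definition 5.1. In both cases $t$ agrees with $t_2$ on $\mathsf{highIn}$ by (Inv), so (CI) holds.

*Case ($\Leftarrow$).* Given $s_i,t_i$ as in Definition 5.1, apply (CI) to $[\![c]\!](\{s_1,s_2\})$. By (Inv), the resulting $t$ has the high input of $s_2$, which differs from that of $s_1$. By (Inv) again $t\notin[\![c]\!](s_1)$, so $t\in[\![c]\!](s_2)$. ∎

### 5.2 'When' Declassification

Let $E|_m$ denote $E$ evaluated on the first $m$ log entries. A program satisfies *'when' declassification* [1, App. D.2] if, for every $m$, Definition 5.1 holds with two changes. The logs of $s_1$ and $s_2$ must have a common length, at most $m$. Final states are compared using $\mathsf{low}|_m$ and $\mathsf{decl}|_m$.

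**Corollary 5.3.** *A program $c$ satisfies 'when' declassification iff, for all $\tau$, $\vec v$ and $n_0\le m$, the triple of Theorem 5.2 holds with the extra conjunct $\lceil\mathsf{len}(\mathsf{log})=n_0\rceil$ in the precondition, and with $\mathsf{low}|_m$ and $\mathsf{decl}|_m$ in the postcondition.*

*Proof.* Fix $m$, and require admissible sets to have a constant log length, at most $m$. The proof of Theorem 5.2 applies unchanged, because it uses no property of the two functions $\mathsf{low}$ and $\mathsf{decl}$ evaluated on final states. ∎

## 6 Related Work

**Adequacy of Violet.** Theorem 5.2 and Corollary 5.3 are results of Ascari et al. [1], who also mechanized them. Theirs is the only earlier proof we know. We keep three of its ingredients: the two-state test set, the splitting of final states by $\mathsf{low}$ and by $\mathsf{highIn}$, and the remark that a frame without permissions cannot separate states with equal logs. Most of Lemma 3.4 also appears in [1, App. B].

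Our contribution is to conclude that the frame has just one event, and to use the canonical view as the witness. This makes the treatment of frames independent of the postcondition. It also lets Lemma 4.2 handle the precondition and the postcondition together, in both directions.

**Definitions of Independence.** Condition (CI) is the conditional independence atom of Grädel and Väänänen [7], known in database theory as an embedded multivalued dependency [5]. With constant $\mathsf{decl}$ it is Sutherland's non-deducibility [12]. Halpern and O'Neill [8] relate such conditions to generalized noninterference.

**Program Logics over Sets of States.** The set-level condition in Lemma 4.4 is a hyper-triple in the sense of Dardinier and Müller [4], restricted to non-empty sets of final states. They express generalized noninterference by a postcondition like (CI), and they use unmodified variables to match final states with initial ones, as we use (Inv). Expressing conditional independence through $*$ and a conditioning connective goes back to DIBI [2], whose relational model captures join dependency. Lilac [9] and Bluebell [3] develop the idea for probability.

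**Refinement.** Lemma 3.4(a) has the form of the Egli–Milner order [10]. It says that containment maps the events of the finer space onto those of the coarser one. Simpson [11] studies conditional independence using such surjections between sample sets.

## Data Availability Statement

There is no accompanying artifact. The proofs given here have not been mechanized.

## Disclosure of Use of AI in Research

The text and proofs were produced by Claude, an AI system made by Anthropic.

## A Proofs

### A.1 Possibility Spaces and Assertions

*Proof of Lemma 3.4.* Since events are disjoint, $U$ is expressible in $\mathcal B$ iff every event of $\mathcal B$ that meets $U$ lies in $U$. Taking $U=E^{-1}(v)$ for each $v$ gives (b).

(a) Condition (ii) now says that an event of $\mathcal B$ lies in any event of $\mathcal A$ that it meets. Together with (i) and (iii), this gives the two containments. Conversely, the containments give (i) and (iii). They also give (ii), because a subset of one event of $\mathcal A$ misses all the others.

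(c) The claims about $\preceq$ are immediate from (a). By (a), refining a space preserves both the constancy of $E$ on events and the set of constants, so $E\mapsto X$ is upward closed. Upward closure passes through $*$ and $\bigoplus$ by transitivity. For $\bigoplus$ we also use upward closure of $P(v)$ to raise the permissions. It passes through $\exists$ and $@1$ trivially. ∎

### A.2 Connectives

*Proof of Lemma 4.2.*

*Case ($\Rightarrow$).* Suppose $b_1\models E\mapsto X$ and $b_2\models E'\mapsto X'$, with $b_1\cdot b_2$ defined. The composite has one event for each pair of events of $b_1$ and $b_2$. So $\langle E,E'\rangle$ is constant on its events, and the constants form $X\times X'$. By Lemma 3.4(b) and upward closure,

$$E\mapsto X*E'\mapsto X'\quad\text{entails}\quad\langle E,E'\rangle\mapsto X\times X'.$$

Apply this at each $*$, innermost first, and conclude by (V3).

*Case ($\Leftarrow$).* As $T\ne\emptyset$, projecting the hypothesis gives $E_i(T)=X_i$. Let $b_i$ have the fibres of $E_i$ on $T$ as events, and permission $1/n$ everywhere. Then $b_i\models E_i\mapsto X_i$. By hypothesis, any choice of one fibre for each $i$ has a common state. Hence $b_1\cdots b_n$ is defined under any bracketing, and it satisfies the conjunction. Its events partition $T$, so (V1) and (V2) finish the proof. ∎

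*Proof of Lemma 4.3.*

*Case ($\Leftarrow$).* Take $X=E(T)$, and let $\mathcal A_v$ be the space of $\overline{T_v}$. The union of these spaces is the space of $\overline T$.

*Case ($\Rightarrow$).* Let $(\mathcal A_v)_{v\in X}$ be the witnessing family. By (V1), its events cover $T$ and each meets $T$. By Lemma 3.4(c), $E=v$ throughout $\bigcup\mathcal A_v$. So for $v\in E(T)$, the states of $T_v$ can be covered only by $\mathcal A_v$, and the events of $\mathcal A_v$ can meet $T$ only in $T_v$. Thus $v\in X$, and $(\mathcal A_v,1)$ is a view of $T_v$ that satisfies $\lceil E=v\rceil*P$. Apply (V2). ∎

### A.3 Triples

*Proof of Lemma 4.4.* Write $T=[\![c]\!](S)$, a non-empty set.

*Case ($\Rightarrow$).* If $S\models P$, use the triple with $a=\overline S$ and the unit frame. It yields a view of $T$ that satisfies $Q$, so $T\models Q$ by (V2).

*Case ($\Leftarrow$).* Let $a\models P$, and let $a\cdot f$ be a view of $S$. Since $a$ has permission $1$ everywhere, $f$ has permission $0$. So the events of $f$ are closed under changing the store and extending the log.

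Fix an event $A$ of $a$. Every event of $f$ meets $A$, because $a\cdot f$ is defined. All states of $A$ have the same log, so every event of $f$ contains $A$. Distinct events are disjoint, and therefore $f$ has a single event $F$.

By Lemma 3.4(c), both $a$ and $f$ are views of $S$. The first gives $S\models P$, hence $\overline T\models Q$. The second gives $S\subseteq F$, hence $T\subseteq F$ by (App). So $\overline T\cdot f=\overline T$, and $b=\overline T$ is the required resource. ∎
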